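\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ms}{\mathbf{M}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\cms}{\operatorname{comass}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\w}{\wedge}
\newcommand{\pd}{\partial}
\newcommand{\Si}{\Sigma}
\newcommand{\inn}{{\mathrm{in}}}
\newcommand{\out}{{\mathrm{out}}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}
\newtheorem{assump}[lem]{Assumption}
\newtheorem{defn}[lem]{Definition}

\title[The sharp codimension for fractal strata]{On a conjecture of Almgren: the sharp codimension for prescribing the strata of area-minimizing immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
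\begin{abstract}
Liu proved that the $j$-th stratum of a $d$-dimensional area-minimizing immersion can be an arbitrary compact subset of $\R^j$, for $j\le d-2$, provided the codimension is at least $d-j+1$. For $d\ge3$ we determine the least codimension in which this is possible. It is $3$ if $d-j$ is even or equal to $3$, and it is $4$ otherwise. In particular, all these strata can be prescribed at once in codimension $4$.
\end{abstract}
\maketitle

\section{Introduction}
By Federer and Fleming \cite{FF}, each integral homology class of a closed Riemannian manifold contains an integral current of least area. By Almgren \cite{FA}, a $d$-dimensional minimizer is smooth away from a set of dimension at most $d-2$. Almgren also asked whether this set can be a Cantor set of non-integer dimension \cite[Problem 5.4]{GMT}.

For smooth metrics the answer is yes. Simon \cite{LS} constructed stable hypersurfaces with prescribed singular sets, and Liu \cite{ZLs} has shown that they minimize area. In higher codimension Liu constructed area-minimizing immersions with prescribed singular sets, first on special manifolds \cite{ZLa} and then on general ones \cite{ZLp,ZLb}.

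These results also prescribe the Almgren stratification. Let $\mathcal S_jT$ be the set of points of $\supp T$ at which no tangent cone is invariant under a $(j+1)$-dimensional space of translations. The \emph{$j$-th stratum} is $\mathcal S_jT\setminus\mathcal S_{j-1}T$. The main theorem of \cite{ZLb} prescribes the $j$-th stratum in codimension $c$ when
\begin{equation}\label{old}
c\ge d-j+1.
\end{equation}
So it reaches only the top stratum when $c=3$, and it needs $c\ge d+1$ to reach them all. We replace \eqref{old} by the optimal condition. For $n\ge2$ set
\[
c_0(n)=\begin{cases}3,&\text{if $n$ is even or $n=3$,}\\4,&\text{if $n$ is odd and $n\ge5$.}\end{cases}
\]

\begin{thm}\label{main}
Let $d\ge3$, $c\ge1$ and $0\le j\le d-2$. Let $[\Si]\ne0$ be a $d$-dimensional integral homology class of a closed manifold $M^{d+c}$ with a connected embedded representative. The following are equivalent.
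\begin{enumerate}
\item For each compact $K\subset\R^j$, in some smooth metric, $[\Si]$ has an immersed area-minimizing representative whose singular set equals its $j$-th stratum and is the image of $K$ under a smooth embedding of $\R^j$.
\item $c\ge c_0(d-j)$.
\end{enumerate}
When these hold and $[\Si]$ is not torsion, the representative can be taken to be calibrated by a smooth form.
\end{thm}

The existence half holds for several strata at once, and one may start from any minimizer in any metric.

\begin{assump}\label{amb}
Let $d\ge2$. The current $T_0$ is an area-minimizing integral $d$-cycle in a closed Riemannian manifold $(M^{d+c},g)$. The open set $B\subset M$ is diffeomorphic to $\R^{d+c}$, meets $\supp T_0$, and misses $\sing T_0$.
\end{assump}

\begin{assump}\label{data}
The family $\mathcal F$ consists of finitely many disjoint orientable submanifolds of $B$, without boundary and not necessarily compact. For each $N\in\mathcal F$,
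\begin{itemize}
\item $n=d-\dim N$ is at least $2$,
\item $N$ has $n+c_0(n)$ pointwise independent normal fields,
\item a compact set $K_N\subset N$ is given.
\end{itemize}
\end{assump}
If $N$ has trivial normal bundle, the second bullet just says $c\ge c_0(n)$. This covers the closed Euclidean hypersurfaces used as $N$ in \cite{ZLb}.

\begin{thm}\label{exist}
Under Assumptions \ref{amb} and \ref{data}, there are a smooth metric $g'$ and a $g'$-area-minimizing cycle $T\in[T_0]$, equal to $g$ and $T_0$ outside a compact subset of $B$, with the following properties.
\begin{enumerate}
\item $T$ arises from $T_0$ by an isotopy and a connected sum with a closed connected immersed manifold, taken with the multiplicity of $T_0$ at the attaching point.
\item $\sing T=\sing T_0\cup\bigcup_{N\in\mathcal F}K_N$. The regular set of $T$ is connected if that of $T_0$ is.
\item Each $K_N$ lies in the $(\dim N)$-th stratum of $T$.
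\item If $T_0$ is calibrated by a smooth form, so is $T$. If $T_0$ is the only minimizer in its class, so is $T$.
\end{enumerate}
\end{thm}

The other half of Theorem \ref{main} is a local obstruction.

\begin{thm}\label{obstr}
Let $T$ be a $d$-dimensional area-minimizing current of codimension $c$, immersed near a point $p$ of its $j$-th stratum, where $j<d$. Then $c\ge2$ and $j\le d-2$. If $c<c_0(d-j)$, then $\sing T$ contains a $(d-c)$-dimensional submanifold through $p$.
\end{thm}

Our connected sum argument does not need calibrations, so it also applies to the hypersurfaces of \cite{LS,ZLs}. This gives a by-product for currents that are not immersed.

\begin{thm}\label{simon}
Under Assumption \ref{amb}, let $c\ge1$, $j\le d-7$, and let $K\subset\R^j$ be compact. After a smooth change of $g$ in $B$, the class $[T_0]$ has a minimizer whose singular set is the union of $\sing T_0$ and a copy of $K$ lying in the $j$-th stratum.
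\end{thm}

Thus, for general minimizers with $c\ge3$, the only stratum $j\le d-2$ that we leave undecided is $j=d-5$ with $c=3$. Theorem \ref{obstr} says nothing about currents that are not immersed. As in the earlier work, our metrics are smooth and not analytic.

\subsection{Brief recall of Liu's construction}
Liu \cite{ZLa} starts from two orthogonal $n$-planes in $\R^{2n}$ and multiplies them by $N$. He lifts one sheet into an extra direction by a function on $N$ with zero set $K_N$, and then calibrates the result using Lemma \ref{dhm} below. This needs codimension $n+1$, which is \eqref{old}. Configurations of more sheets appear in \cite{ZLp}, where they are used to make different strata accumulate on one another. Special Lagrangian sheets meeting along a line are pulled apart in \cite{ZLg}.

\subsection{Sketch of proof}
To reach a deep stratum in small codimension we use many sheets. Their tangent planes have a small common intersection but large pairwise intersections. We must separate the sheets along all of these, up to $K_N$, and keep a smooth calibration.

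For even $n$ we use coordinate hyperplanes of $\mathbb C^m$, lifted by a height function that does not depend on those complex coordinates that are relatively small. One more normal direction gives odd $n$. For $n=c=3$ we use three special Lagrangian planes, which we translate at equal speed and bend. The obstruction comes from Morgan's theorem \cite{FM} on pairs of planes and a piece of linear algebra.

To globalize, we make the metric large away from the current, an idea of Smale \cite{NS} and Zhang \cite{YZa,YZj}. A gluing argument without calibrations, for mod $2$ currents, is given in \cite{ZLm}.

\subsection{Overview of the paper}
Section \ref{prelim} collects preliminaries. Sections \ref{many} and \ref{three} construct the local models, and Section \ref{glue} attaches them to $T_0$. Section \ref{planes} proves Theorem \ref{obstr}. Section \ref{proofs} proves the other theorems.

\section{Basic definitions and preliminaries}\label{prelim}
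\subsection{Currents and models}
Our references are \cite{HF} for currents and \cite{HL} for calibrations. Mass is denoted by $\ms$. A \emph{calibration} is a smooth closed form of comass at most $1$. A current is \emph{immersed} near $p$ if there it is a finite sum of smooth oriented embedded sheets, with no cancellation of mass.

\begin{defn}\label{model}
A \emph{model} consists of a compactly supported integral $d$-cycle $S$, a compact set $K\subset\supp S$ with $\mathcal H^d(K)=0$, and a smooth metric $h$ on a neighborhood $V$ of $K$, such that
\begin{itemize}
\item away from $K$, the cycle $S$ is an embedded submanifold of multiplicity $1$,
\item $\ms_h(kS')\le\ms_h(kS'+X)$ for each integer $k$, each restriction $S'$ of $S$ to a compact subset of $V$, and each integral cycle $X$ with compact support in $V$.
\end{itemize}
The model is \emph{calibrated} if an exact calibration on $(V,h)$ calibrates $S$ in $V$. This implies the second bullet.
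\end{defn}

\subsection{Several facts about comass}
The comass of a form is at most its norm, with equality for simple forms. Multiplying the metric by $\lambda$ multiplies the comass of a $d$-form by $\lambda^{-d/2}$.

\begin{lem}[{\cite[Lemma 2.1]{DHM}}]\label{dhm}
Let $E$ be a $2$-plane in a Euclidean space, with unit area form $\omega$. If $\alpha,\beta$ are forms on $E^\perp$ of degrees $d-2$ and $d$, then
\[
\cms(\omega\w\alpha+\beta)=\max\{\cms\alpha,\cms\beta\}.
\]
\end{lem}

\begin{fact}\label{convex}
The metrics in which a given $d$-form has comass at most $1$ form a convex set.
\end{fact}
This is the concavity of $\det^{1/d}$ on positive definite $d\times d$ matrices.

\subsection{Flat and negligible tensors}
Let $r\ge0$ be a Lipschitz function. We call a smooth tensor on $\{r>0\}$ \emph{flat} if each of its derivatives, including the zeroth, is $O(r^k)$ for every $k$. We call it \emph{negligible} if, for some $\lambda>0$, each derivative is $O(e^{-\lambda/r^2})$. Flat tensors extend smoothly by zero. Both classes are preserved under multiplication by functions whose derivatives are bounded by powers of $1/r$. For our choices of $r$, the function $e^{-1/r}$ is flat and dominates every negligible tensor when $r$ is small.

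\subsection{Confining minimizers}
\begin{lem}[compare \cite{NS,YZj}]\label{confine}
Let $(M,g)$ be closed, let $w\ge0$ be smooth, let $C\subset\{w>0\}$ be compact, and let $A>0$. For large $\Lambda$, every area-minimizing $d$-cycle of mass at most $A$ in the metric $(1+\Lambda w)g$ has support disjoint from $C$.
\end{lem}
\begin{proof}
Near $C$ the metrics $(\Lambda^{-1}+w)g$ converge smoothly to a metric. By the monotonicity formula, a minimizer meeting $C$ has mass at least some $m_0>0$ in these metrics, with $m_0$ independent of $\Lambda\ge1$. Its mass in $(1+\Lambda w)g$ is therefore at least $\Lambda^{d/2}m_0$.
\end{proof}

\section{Many sheets with a common normal direction}\label{many}
This section and the next prove the following lemma. We identify $N$ with $N\times\{0\}$.

\begin{lem}\label{local}
Let $N$ be an oriented manifold with $n=d-\dim N\ge2$, and let $K\subset N$ be compact. There is a calibrated model $(S,K,h)$ in $N\times\R^{n+c_0(n)}$ such that
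\begin{itemize}
\item $S$ is a sum of at least two closed oriented embedded submanifolds, any two of which meet exactly in $K$,
\item at each $p\in K$ their tangent planes are distinct, and the intersection of all of them is $T_pN$.
\end{itemize}
\end{lem}

The set $K$ has arbitrarily small neighborhoods with the homotopy type of an open subset of $N$. On these, closed $d$-forms are exact. So it suffices to find a calibration near $K$. Fix a metric $g_N$ on $N$. In this section $n\ne3$.

\subsection{The sheets}
Put $m=\lfloor n/2\rfloor+1$, and let $1\le i\le m$. For even $n$ put $Y=Y_i=N$. For odd $n$ put $Y=N\times\R^2$ and $Y_i=N\times\ell_i$, where the $\ell_i$ are distinct lines through $0$. Give $Y$ the product metric $g_Y$, and let $\pr_i:Y\to Y_i$ be the orthogonal projection. Then
\[
N\times\R^{n+c_0(n)}=(\R^2)^m\times Y\times\R,
\]
with coordinates $(z_1,\dots,z_m,y,t)$. Let $E_i$ be the $z_i$-plane and $\omega_i$ its area form. Choose a smooth $f\ge0$ on $Y$ with zero set $K$.

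Take a smooth function $\vartheta$ with $\vartheta=0$ on $[0,\frac12]$, $\vartheta'>0$ on $(\frac12,\infty)$ and $\vartheta(1)=1$. Set $\rho(0)=0$, and for $z\ne0$ define $\rho(z)$ by
\[
\sum_k\vartheta(|z_k|/\rho)=1 .
\]
Then $\rho$ is homogeneous of degree one, and it is smooth and positive for $z\neq0$. Call the index $i$ \emph{active} at points where $|z_i|<\rho/2$. Where $i$ is active, $\rho$ is locally independent of $z_i$. In this section, flat and negligible refer to $r=\rho$.

Set $u=f(y)+e^{-1/\rho^2}$, so that $u$ vanishes exactly on $K$. Define
\[
u_i(z,y)=i\,u(z,\pr_iy),\qquad \Si_i=\{z_i=0,\ y\in Y_i,\ t=u_i\}.
\]
Thus $\Si_i$ is the graph of $iu$ over the $d$-manifold $L_i=\{z_i=0\}\times Y_i$. Since $du=0$ on $K$, the tangent planes are as required.

To close up the sheets, multiply a compact smooth neighborhood of $K$ in $L_i$ by a segment in $E_i$ starting at $0$. Round the corners and take the boundary. This gives a closed oriented submanifold of $(\R^2)^m\times Y$ equal to $L_i$ near $K$. The graphs of the functions $iu$ over these submanifolds meet only where $u=0$. Let $S$ be their sum.

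\subsection{The forms}
Consider a metric
\[
h_0=\sum_k\lambda_k(y,t)|dz_k|^2+g_Y+dt^2,
\]
with $\lambda_k>0$ to be chosen. Let $G_i$ be the $h_0$-gradient of $u_i$ with its $E_i$-component deleted. Define closed $d$-forms
\[
v_i=\bigwedge_{k\ne i}\omega_k\w\pr_i^*\vol_{Y_i},\qquad
\phi_i=v_i+d\left(\frac{t-u_i}{1+|G_i|_{h_0}^2}\,\iota_{G_i}v_i\right).
\]
Where $i$ is active, no $u_k$ or $G_k$ depends on $z_i$, and no $G_k$ has an $E_i$-component. This gives the following.

\begin{fact}\label{divis}
Where $i$ is active, $\phi_i$ does not involve $dz_i$, and each $\phi_k$ with $k\ne i$ is divisible by $\omega_i$.
\end{fact}

Let $\phi_i^0$ be given by the same formula with $f$ in place of $u$. Then $\phi_i^0=\bigwedge_{k\ne i}\omega_k\w\alpha_i$, where $\alpha_i$ is a form on $Y\times\R$ that is independent of the $\lambda_k$ and has norm $1$ on $K$. Near $K$ we now choose
\[
\lambda_i=|\alpha_i|^{-1}\prod_k|\alpha_k|^{1/(m-1)} .
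\]
Then $|\phi_i^0|_{h_0}=1$. By repeated use of Lemma \ref{dhm}, every sum of distinct $\phi_i^0$ has comass at most $1$ in $h_0$.

The differences $\phi_i-\phi_i^0$ are negligible. Put $h_1=(1+e^{-1/\rho})h_0$. It follows that near $K$ we have $|\phi_i|_{h_1}\le1$, and every sum of distinct $\phi_i$ has comass at most $1$ in $h_1$.

\subsection{The metric}
Take a cutoff $0\le\chi\le1$ with $\chi=1$ near $0$ and $\chi=0$ on $[\frac14,\infty)$. The functions
\[
s_k=\chi(|z_k|/\rho)\log|\phi_k|_{h_1}
\]
are flat, and $s_k=0$ unless $k$ is active. For each $k$, multiply the metric on $E_k$ by $e^{-s_k}$ and then multiply the whole metric by $e^{2s_k/d}$. Starting from $h_1$, these $m$ operations produce a smooth metric $h$.

The $k$-th operation preserves the norm and the comass of $d$-forms divisible by $\omega_k$. It multiplies the norm of $\phi_k$ by $e^{-s_k}$. So for active $i$ we have
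\[
|\phi_i|_h=|\phi_i|_{h_1}^{\,1-\chi(|z_i|/\rho)}\le1,
\]
and the sum of the inactive $\phi_k$ still has comass at most $1$. Split off the active indices one at a time, using Fact \ref{divis} and Lemma \ref{dhm}. We find that $\phi=\sum_i\phi_i$ has comass at most $1$ in $h$ where $z\ne0$, and hence also at $z=0$.

At a point of $\Si_i$ with $z\ne0$, the index $i$ is active, $|\phi_i|_h=1$, and
\[
\phi_i=\frac{\iota_{\pd_t-G_i}(dt\w v_i)}{1+|G_i|_{h_0}^2}.
\]
This form is simple. Its kernel is spanned by $E_i$, the normal space of $Y_i$ in $Y$, and $\pd_t-G_i$. That is the $h_0$-normal space of $\Si_i$. It is also the $h$-normal space, because $G_i$ has no component in any $E_k$ with $s_k\ne0$. So $\phi_i$ restricts to the volume form of $\Si_i$. The other $\phi_k$ are divisible by $\omega_i$ and restrict to zero. By continuity, $\phi$ calibrates all of $\Si_i$ near $K$. This proves Lemma \ref{local} for $n\ne3$.

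\section{Three special Lagrangian sheets}\label{three}
We now prove Lemma \ref{local} for $n=3$. Use coordinates $x=(a_1,b_1,a_2,b_2,a_3,b_3)$ on $\R^6$, with indices taken modulo $3$. Write $A_k=\pd_{a_k}$ and $B_k=\pd_{b_k}$. Choose a smooth $f\ge0$ on $N$ with zero set $K$, constant outside a compact set. Put $F=\nabla f$ and $q=\operatorname{div}F$. The norm $|F|$ is always taken in $g_N$. We work in a product neighborhood of $K$ in $\R^6\times N$, which we shrink when needed.

The three sheets $\{a_i=b_{i+2}=0,\ b_{i+1}=f\}$ meet pairwise along the $a_k$-axes over $K$. We first calibrate a configuration bent along one axis, and then glue three such configurations.

\subsection{Moving sheets at equal speed}
We regard multivectors as forms on the cotangent space, with comass taken in the dual metric. Let $\vol$ be the product volume form of $\R^6\times N$.

\begin{lem}\label{speed}
Let $\psi_0$ be a $3$-vector, $\sigma$ a $2$-vector and $\kappa$ a metric on the factor $\R^6$, all depending smoothly on the point of $\R^6\times N$. Suppose that $\cms_\kappa\psi_0\le P$ for a smooth $P>0$, and that $\cms_\kappa\sigma\le1$. Put $\psi=\psi_0+\sigma\w F$. Then there is a smooth metric, conformal to $\kappa+P^2g_N$, in which $\phi=\iota_\psi\vol$ has comass at most $1$ and has the following property. If covectors $\alpha,\tau,\beta$ on $\R^6$ satisfy
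\begin{equation}\label{eqspeed}
\psi_0(\alpha,\tau,\beta)=P\,|\alpha\w\tau\w\beta|_\kappa=1,\qquad
\sigma(\alpha,\beta)=|\alpha\w\beta|_\kappa=1,
\end{equation}
then $\phi$ equals $1$ on the suitably oriented common kernel of $\alpha$, $\tau-df$ and $\beta$.
\end{lem}
\begin{proof}
Use the metric $\kappa+P^2g_N$, in which $F$ has length $P|F|$. Where $F\ne0$, a unit simple $3$-covector can be written as $e_1\w e_2\w(\cos\theta\,e_3+\sin\theta\,e_4)$. Here the $e_k$ are orthonormal and $e_4$ is dual to the direction of $F$. Hence, also where $F=0$,
\[
\cms\psi\le\max_\theta\big(P|\cos\theta|+P|F||\sin\theta|\big)=P\sqrt{1+|F|^2}.
\]
Under \eqref{eqspeed}, the covector $\alpha\w(\tau-df)\w\beta$ has norm $P^{-1}\sqrt{1+|F|^2}$, and $\psi$ takes the value $1+|F|^2$ on it. So the bound is attained there. The form $\phi$ is a smooth nonvanishing multiple of the Hodge dual of $\psi$. A conformal change normalizes the resulting smooth bound on $\cms\phi$ to $1$.
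\end{proof}

\subsection{Bending along one axis}
Let $\eta=\eta(a_3)$ be either $0$ or $e^{-1/a_3^2}$. In both cases $|\eta'|$ is smooth. Using the flow of $F$, solve
\[
\pd_s\mu_s+\operatorname{div}(\mu_sF)=0,\qquad\mu_0=1-qf
\]
on $N$, and put $\mu=\mu_{\eta(a_3)}$. Define
\begin{gather*}
p_1=1+q(b_2-f),\qquad p_3=\mu+qb_1,\qquad\xi=\frac{\eta'\mu}{p_1},\qquad\gamma=\frac{\xi}{p_3},\\
p_2=1-\eta'\xi+(q+\pd_{a_3}\xi)(b_3-\eta-f),\qquad B_2'=B_2-\gamma A_2 .
\end{gather*}
The $p_i$ equal $1$ on $K$, so they are positive nearby. Set
\begin{align*}
\psi_0&=p_1A_1\w B_2'\w B_3+p_2B_1\w A_2\w B_3+p_3B_1\w B_2'\w A_3-A_1\w A_2\w A_3,\\
\sigma&=A_1\w B_3+(A_2-\eta'\mu B_2)\w B_1+A_3\w B_2 .
\end{align*}

\begin{lem}\label{bend}
Near $K$, the form $\iota_{\psi_0+\sigma\w F}\vol$ is a calibration in a smooth metric. It calibrates the two sheets
\[
\{a_1=b_3=0,\ b_2=f\},\qquad\{a_2=b_1=0,\ b_3=f+\eta\}.
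\]
At every point it also calibrates the common kernel of $da_1$, $p_1^{-1}db_2-df$ and $db_3$.
\end{lem}
\begin{proof}
\emph{Closedness.} Expanding gives
\begin{align*}
\psi_0+\sigma\w F={}&B_3\w A_1\w(p_1B_2-F)+B_1\w A_2\w(p_2B_3-\xi A_3-F)\\
&+B_2\w A_3\w(qb_1B_1-F)+B_1\w B_2\w(\mu A_3+\eta'\mu F)\\
&-A_1\w A_2\w(A_3+\eta'\mu p_3^{-1}B_3).
\end{align*}
Each vector field in parentheses is divergence free, and it is invariant under the two coordinate fields in front of it. By Cartan's formula, each term contracts $\vol$ to a closed form.

\emph{Comass of $\psi_0$.} Define $\beta_i>0$ by $\beta_{i+1}\beta_{i+2}=p_i$, and put
\[
Z_1=A_1+\mathrm i\beta_1B_1,\qquad Z_2=A_2+\mathrm i\beta_2B_2',\qquad Z_3=A_3+\mathrm i\beta_3B_3 .
\]
Then $\psi_0=-\operatorname{Re}(Z_1\w Z_2\w Z_3)$. Let $\kappa$ be the metric in which the six vectors $\operatorname{Re}Z_k,\operatorname{Im}Z_k$ are orthogonal and $|\operatorname{Re}Z_k|=|\operatorname{Im}Z_k|=l_k$. The functions $l_k>0$ will be chosen shortly. By the special Lagrangian inequality \cite[Section III.1]{HL}, $\cms_\kappa\psi_0=P:=l_1l_2l_3$.

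\emph{Comass of $\sigma$.} Put $D=p_2+p_1p_3\gamma^2$. Since $\beta_2^2=p_1p_3/p_2$, the component of $A_2$ orthogonal to $B_2$ is
\[
\hat A_2=A_2-\frac{\gamma}{\beta_2^{-2}+\gamma^2}B_2=A_2-\frac{\eta'\mu}{D}B_2 .
\]
In the orthogonal frame $A_1,B_1,\hat A_2,B_2,A_3,B_3$ we have
\begin{equation}\label{sig}
\sigma=A_1\w B_3+\hat A_2\w B_1+A_3\w B_2+\eta'\mu(D^{-1}-1)B_2\w B_1 .
\end{equation}
The smooth function $\delta=\mu(D^{-1}-1)|B_2|/|\hat A_2|$ does not depend on the $l_k$. We determine $l_1l_3$, $l_1l_2$ and $l_2l_3$, and hence the $l_k$, by requiring
\begin{gather*}
|A_1\w B_3|=1,\qquad |\hat A_2\w B_1|=\lambda:=(1+|\eta'|\delta^2)^{-1/2},\\
|A_3\w B_2|=\lambda':=(1-|\eta'|)^{1/2}.
\end{gather*}
The last term of \eqref{sig} then has squared norm $(\lambda\eta'\delta)^2=(1-\lambda^2)(1-\lambda'^2)$. So the last three terms form a $2$-vector with squared norm $1+\lambda^2\lambda'^2$ and Pfaffian $\pm\lambda\lambda'$, on the $4$-space orthogonal to $A_1$ and $B_3$. The coefficients of its normal form are therefore $1$ and $\lambda\lambda'\le1$. Hence $\cms_\kappa\sigma=1$.

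\emph{The equalities \eqref{eqspeed}.} A covector $\theta$ on the $(a_k,b_k)$-plane satisfies $|Z_k(\theta)|=l_k|\theta|$. The three planes are orthogonal, so the first half of \eqref{eqspeed} holds once the relevant product of the $Z_k$ equals $-1$.

First take $(\alpha,\tau,\beta)=(da_1,p_1^{-1}db_2,db_3)$. At every point, $Z_1(\alpha)Z_2(\tau)Z_3(\beta)=-1$ and $\sigma(\alpha,\beta)=|\alpha\w\beta|=1$. On the first sheet $p_1=1$, so there the kernel is the tangent plane.

On the second sheet take $(\alpha,\tau,\beta)=(da_2,db_3-\eta'da_3,db_1)$. There $p_3=\mu$, $p_1\gamma=\eta'$ and $p_2=1-\eta'\xi$. Therefore
\begin{align*}
Z_1(\beta)Z_2(\alpha)Z_3(\tau)&=\mathrm i\beta_1(1-\mathrm i\beta_2\gamma)(\mathrm i\beta_3-\eta')\\
&=\mathrm i\beta_1(p_1\gamma-\eta')-(p_2+\eta'\xi)=-1 .
\end{align*}
Also $D=1$ there, so $\lambda=1$ and $\sigma(\alpha,\beta)=|\alpha\w\beta|=1$. Lemma \ref{speed} finishes the proof.
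\end{proof}

Write $(\phi^0,h^0)$ for the calibration and metric obtained from $\eta=0$. This pair is invariant under cyclic permutation of the indices. From now on $\eta(a)=e^{-1/a^2}$. Write $(\phi^3,h^3)$ for the corresponding pair, and $(\phi^k,h^k)$ for its cyclic image in which the bending variable is $a_k$.

Flat and negligible now refer to $r=(|x|^2+f^2)^{1/2}$, whose zero set is $K$. All the formulas above depend smoothly on $\eta,\eta',\eta''$ and $|\eta'|$. So all derivatives of $\phi^k-\phi^0$ and $h^k-h^0$ are $O(e^{-1/(2a_k^2)})$. Integrating along $A_k$ from $\{a_k=0\}$ gives negligible forms $\theta_k$ with $d\theta_k=\phi^k-\phi^0$.

\subsection{Gluing of forms}
Let $\chi_k$ be a cutoff function of $|a_k|/r$ with values in $[0,1]$. We take it to be $0$ for $|a_k|\le0.8r$ and $1$ on $U_k=\{|a_k|>0.9r\}$. On $\{r>0\}$ the three supports are disjoint. Define
\begin{gather*}
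\phi=\phi^0+\sum_kd(\chi_k\theta_k),\qquad h'=h^0+\sum_k\chi_k(h^k-h^0),\\
u_i=f+\chi_{i+1}\eta(a_{i+1}),\qquad\Si_i=\{a_i=b_{i+2}=0,\ b_{i+1}=u_i\}.
\end{gather*}
All the added terms are negligible, so these objects are smooth near $K$. At $K$ the tangent plane of $\Si_i$ is $\{a_i=b_{i+1}=b_{i+2}=0\}$, as Lemma \ref{local} requires.

At a point of $\Si_1\cap\Si_2$ we have $a_1=a_2=b_1=b_3=0$ and $u_2=0$. So $f=0$ and $b_2=u_1=0$. If $a_3\ne0$, then $\chi_3=1$ and $u_2>0$, a contradiction. By symmetry, any two sheets meet exactly in $K$.

In $U_k$ we have $(\phi,h')=(\phi^k,h^k)$. The sheet $\Si_k$ is absent there, and the other two are those of Lemma \ref{bend}. Thus in $\bigcup_kU_k$ the form $\phi$ is a calibration in $h'$ and calibrates all the sheets.

\subsection{Gluing of metrics}
Elsewhere we correct the metric one sheet at a time, by a small-scale version of the normal stretching of Harvey and Lawson \cite{HLf}.

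\begin{lem}\label{repair}
Near $K$ there are metrics $h_i$, with $h_i-h^0$ flat, in which $\phi$ is a calibration that calibrates $\Si_i$. The metrics induced on $\Si_i$ by $h_i$ and $h'$ are conformal.
\end{lem}
\begin{proof}
Let $\Pi$ be the field of common kernels of
\[
da_i,\qquad\frac{db_{i+1}}{1+q(b_{i+1}-u_i)}-du_i,\qquad db_{i+2}.
\]
It is tangent to $\Si_i$. By Lemma \ref{bend}, it differs negligibly from a plane field $\Pi^0$ that is calibrated everywhere by $(\phi^0,h^0)$. Since $\phi|_\Pi\ne0$, the space $Q=\{v:(\iota_v\phi)|_\Pi=0\}$ is a complement of $\Pi$. The corresponding space for $(\phi^0,\Pi^0)$ is the $h^0$-orthogonal complement of $\Pi^0$, because $\Pi^0$ maximizes $\phi^0$.

Define $h''$ as follows. It makes $\Pi$ and $Q$ orthogonal, and it equals $h'$ on $Q$. On $\Pi$ it is the multiple of $h'$ with volume form $\phi|_\Pi$. Then $h''-h^0$ is negligible.

At each point take a linear isometry $L$ from $h''$ to $h^0$ with $L\Pi=\Pi^0$ and $|L-\mathrm{id}|=O(\epsilon)$. Here $\epsilon=e^{-b/r^2}$ for a small constant $b>0$. The form $\phi-L^*\phi^0$ is $O(\epsilon)$, and all its terms contain at least two factors from $Q^*$.

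Let $\zeta$ be an $h''$-unit simple $d$-vector, and put $s^2=1-\langle\zeta,\Pi\rangle^2$. The sines of the principal angles between $\zeta$ and $\Pi$ are at most $|s|$. So the components of $\zeta$ with at least two factors from $Q$ are $O(s^2)$, and
\[
\phi(\zeta)\le1+C\epsilon s^2 .
\]
Let $h_i$ be $h''$ multiplied by $1+e^{-1/r}$ on $Q$. Then $|\zeta|_{h_i}^2\ge1+e^{-1/r}s^2$. Hence $\phi(\zeta)\le|\zeta|_{h_i}$ for small $r$, with equality at $\zeta=\Pi$.
\end{proof}

In $\R^6\times\R$, with last coordinate $s$, consider the planes
\[
L_i=\{a_i=b_{i+2}=0,\ b_{i+1}=s\}.
\]
They meet pairwise only in the $a_k$-axes. So the unit sphere $S^6$ is covered by
\[
O_0=\bigcup_k\{|a_k|>0.9\},\qquad O_i=S^6\setminus(L_{i+1}\cup L_{i+2}),\quad i=1,2,3.
\]
Pull back a subordinate partition of unity by the map $(x,f)/r$, to get functions $w_0,\dots,w_3$. Put
\[
h=w_0h'+w_1h_1+w_2h_2+w_3h_3 .
\]
The difference $h-h^0$ is flat, so $h$ is smooth. By Fact \ref{convex}, $\phi$ is a calibration in $h$.

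Along $\Si_i$, the distance from $(x,f)/r$ to $L_i$ tends to $0$ with $r$. So near $K$ only $w_0$ and $w_i$ can be nonzero on $\Si_i$. Where $w_0\ne0$, the metrics $h'$ and $h_i$ induce conformal metrics on $\Si_i$ with the same volume form $\phi|_{\Si_i}$. They therefore induce the same metric. It follows that $\phi$ calibrates each $\Si_i$ in $h$.

\subsection{Closing up the sheets}
Take $\epsilon>0$ small and put $C=\{|x|\le\epsilon\}\times K$. Take a smooth function $v(x)\ge0$ with small gradient and zero set $\{|x|\le\epsilon\}$. Near $C$, the set
\[
H_i=\{a_i=b_{i+2}=0,\ b_{i+1}\ge u_i+v\}
\]
is an orientable $(d+1)$-manifold with boundary. Choose a compact smooth domain $H_i'\subset H_i$ that equals $H_i$ near $C$.

A point of $H_i'\cap H_{i+1}'$ satisfies $0=b_{i+2}\ge u_{i+1}+v$, so it lies in $C$. In $C$, and also near $K$, the boundary $\pd H_i'$ coincides with $\Si_i$. Hence $S=\sum_i\pd H_i'$, suitably oriented, has all the required properties. This completes the proof of Lemma \ref{local}.

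\section{Connected sums with a given minimizer}\label{glue}
\begin{lem}\label{sum}
Under Assumption \ref{amb}, with $c\ge1$, let $(S,K,h)$ be a model in $B$ such that $\supp S\setminus K$ is connected. Then an isotopy of $T_0$, followed by a connected sum with a multiple of $S$ away from $K$, gives a cycle $T\in[T_0]$ that is area-minimizing in a smooth metric $g'$. Moreover,
\begin{itemize}
\item $(T,g')=(T_0,g)$ outside a compact subset of $B$,
\item if $T_0$ is the only minimizer in its class, so is $T$,
\item if $T_0$ and the model are calibrated, so is $T$.
\end{itemize}
\end{lem}
We will replace a disc of $T_0$ by a piece of exactly the same area, and compare competitors by flattening them onto the disc.

\subsection{Construction of the cycle and the metric}
Choose coordinates $(x,v)\in\R^d\times\R^c$ on part of $B$ in which $T_0$ is the plane $\{v=0\}$ with multiplicity $Q\ge1$. Put $Z_a=\{|x|<a,\ |v|<a\}$, $Z=Z_2$ and $D=Z\cap\{v=0\}$. Let $\pr(x,v)=(x,0)$.

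After a compactly supported isotopy of $B$ applied to the model, we may assume that $\supp S$ and $V$ lie in $Z_1\setminus D$. At the end, the inverse isotopy is applied to $T$ and $g'$.

A generic segment from $D$ towards $\supp S$ first meets $\supp S$ at a point outside $K$, and is not tangent there. Form the connected sum $\Si=D\#S$ along it, inside $Z_1$, reversing $S$ if necessary. Shrink $V$ so that it misses the neck. Put $T=T_0+Q(\Si-D)$.

Take a cutoff $0\le\zeta\le1$ supported in $Z_4$, with $\zeta=1$ on $Z_3$. Set
\[
\Psi(x,v)=(x,(1-\zeta)v),\qquad g_1=\Psi^*g+\zeta|dv|^2,
\]
extended by the identity and by $g$. The map $\Psi$ fixes $\supp T_0$ and equals $\pr$ on $Z_3$. The tensor $g_1$ is positive definite, because $d\Psi=\mathrm{id}$ wherever $\zeta=0$.

The manifold $\Si\setminus K$ is connected, and $\mathcal H^d(K)=0$. So we can cut $\Si$ along a closed smooth hypersurface $\Gamma$ into two parts with the following properties. The part $\Si_\out$ is connected. The part $\Si_\inn\subset V$ is a compact neighborhood of $K$ in $\Si$, and $\ms_h(\Si_\inn)<\ms_g(D)$. Choose a metric $\gamma$ on $\Si\setminus K$ that is induced by $h$ near $\Si_\inn$ and by $g$ near $\pd D$, with total area $\ms_g(D)$.

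Let $\pi$ be a tubular projection onto $\Si\setminus K$ that equals $\pr$ near $\pd D$. On its domain take a nonnegative symmetric tensor $\vartheta$ that is positive on the fibers, vanishes on vectors tangent to $\Si$, and equals $|dv|^2$ near $\pd D$.

Now repeat the construction of $\Psi$ and $g_1$ in the fibers of $\pi$ near $\Gamma$, using $\vartheta$ in place of $|dv|^2$. We obtain a map $\Psi':V\to V$ that fixes $\Si$ and equals $\pi$ near $\Gamma$. We also obtain a metric $h_1\ge\Psi'^*h$ that agrees with $h$ on vectors tangent to $\Si$ and equals $\pi^*\gamma+\vartheta$ near $\Gamma$.

Hence there is a smooth metric $g_2$ on $M$, equal to $g_1$ outside a compact subset of $Z$, such that
\[
g_2=h_1\ \text{ on }U_\inn,\qquad g_2=\pi^*\gamma+\vartheta\ \text{ on }U_\out .
\]
Here $U=U_\inn\sqcup U_\out$ is a thin neighborhood of $\Si$ in $Z$, and $U_\out$ is a tube over $\Si_\out$. The set $U_\inn$ has compact closure in $V$, and near $\Gamma$ it is the continuation of that tube. We take $U$ so thin that $\Psi'=\pi$ near the interface of the two parts.

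Finally, take a smooth $w\ge0$ that is positive exactly on $Z_4\setminus\supp T$. Put $g'=(1+\Lambda w)g_2$. For every $\Lambda$ we have $\ms_{g'}(T)=\ms_g(T_0)$.

\subsection{Minimality and uniqueness}
Let $R$ be a $g'$-minimizer in $[T_0]$. For large $\Lambda$, Lemma \ref{confine} shows that $\supp R\cap\overline Z$ lies as close to $\overline\Si$ as we wish. In particular it stays away from $\{|v|=2\}$ and from the lateral boundary of $U$.

By the constancy theorem, the pushforward of $R$ by $\pi$ has a constant multiplicity $k\in\mathbb Z$ on a connected neighborhood of $\Si_\out$ in $\Si$. Since $\Psi'=\pi$ near $\Gamma$ and $\pr=\pi$ near $\pd D$, we get
\[
\pi_*(R|_{U_\out})=k\Si_\out,\qquad\pd\Psi'_*(R|_{U_\inn})=k\,\pd\Si_\inn,\qquad\Psi_*(R|_Z)=kD .
\]
The last equality uses the constancy theorem on $D$. By Definition \ref{model},
\[
\ms_{g'}(R|_Z)\ge|k|\,\ms_\gamma(\Si_\out)+|k|\,\ms_h(\Si_\inn)=|k|\,\ms_g(D)=\ms_g(\Psi_*(R|_Z)).
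\]
Outside $Z$ we have $g'\ge\Psi^*g$, and $\Psi$ is homotopic to the identity. Therefore
\begin{equation}\label{chain}
\ms_{g'}(R)\ge\ms_g(\Psi_*R)\ge\ms_g(T_0)=\ms_{g'}(T).
\end{equation}
So $T$ is area-minimizing.

Now double $\Lambda$. The least mass does not change, so $w=0$ on the support of every new minimizer $R$. By the constancy theorem, $R|_{Z_4}$ is a multiple of $T|_{Z_4}$. Thus $R=\Psi_*R+k(\Si-D)$. If $T_0$ is the only $g$-minimizer, then \eqref{chain} gives $\Psi_*R=T_0$. Hence $k=Q$ and $R=T$.

\subsection{The calibration}
Suppose that $\phi_0$ calibrates $T_0$ and that the exact form $\phi_S$ calibrates the model. Then $\phi_1=\Psi^*\phi_0$ is a calibration in $g_1$. Define $\phi_2$ to be $\Psi'^*\phi_S$ on $U_\inn$ and $\pi^*\vol_\gamma$ on $U_\out$. This is a calibration on $(U,g_2)$ that calibrates $\Si$ and equals $\phi_1$ near $\pd D$. By the choice of $\gamma$ and Stokes' theorem, $\int_\Si(\phi_2-\phi_1)=0$.

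The form $\phi_2-\phi_1$ is exact near $U_\inn$. Subtract from it the differential of a cut-off primitive. What remains is a closed form with integral zero, supported over a compact subset of the interior of $\Si_\out$. That interior is connected and oriented, so integration identifies its top compactly supported cohomology with $\R$. Together with the homotopy formula in the fibers, this gives $\phi_2-\phi_1=d\Theta$ on $U$, with $\Theta=0$ over a neighborhood of $\pd D$.

Put $\phi=\phi_1+d(\chi\Theta)$, where $\chi=1$ near $\Si$ and $\chi\Theta$ has compact support in $U$. This closed form restricts to the volume form on $T$. Its $g_2$-comass is at most $1$ outside a compact subset of $\{w>0\}$. So it is a calibration in $g'$ for large $\Lambda$. This proves Lemma \ref{sum}.

\section{Proof of Theorem \ref{obstr}}\label{planes}
\subsection{A lemma on $3$-planes}
Let $\nu,\nu'$ be oriented $3$-planes in a Euclidean space that meet exactly in a line $\ell$. An orientation of $\ell$ orients the planes $\nu\cap\ell^\perp$ and $\nu'\cap\ell^\perp$, and so makes them complex lines. Call $\nu$ and $\nu'$ \emph{compatible} if the orthogonal projection between these complex lines is complex linear. This does not depend on the orientation of $\ell$.

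\begin{lem}\label{linalg}
The span of a finite family of pairwise compatible $3$-planes has odd dimension or has dimension at most $7$.
\end{lem}
\begin{proof}
\emph{Step 1: a common line.} Suppose that all the planes $\nu_i$ contain a line $\ell$. Let $J$ denote the complex structure on each $\nu_i\cap\ell^\perp$. By compatibility, $|\sum Jv_i|=|\sum v_i|$ for all $v_i\in\nu_i\cap\ell^\perp$. So $J$ is well defined on the sum $H$ of these planes, and makes it a complex vector space. The span $\ell\oplus H$ has odd dimension.

\emph{Step 2: a triangle.} Otherwise some three members $\nu_1,\nu_2,\nu_3$ have no common line. Let $e_k$ span the intersection of the two other than $\nu_k$. The $e_k$ are independent. Orient their span $\Pi$, and put $W=\nu_1+\nu_2+\nu_3$.

Call a member $\nu$ \emph{special} if $\dim(\nu\cap\Pi)=2$. The planes $\nu_1,\nu_2,\nu_3$ are special. For each special $\nu$, orient $\nu\cap\Pi$, and let $n\in\Pi$ and $w\in\nu$ be its positive unit normals. The projection of $w$ to $\Pi$ is $sn$ for some $s$ with $|s|<1$.

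For two special members, take positive orthonormal bases $(e,x)$ and $(e,x')$ of their intersections with $\Pi$, with $e$ on the common line. Compatibility says
\[
\langle w,w'\rangle=\langle x,x'\rangle,\qquad\langle w,x'\rangle=-\langle x,w'\rangle .
\]
The same identities hold with $n,n'$ in place of $w,w'$, and $\langle n,x'\rangle\ne0$. Hence $\langle w,w'\rangle=\langle n,n'\rangle$ and $s=s'$.

The vectors $n_1,n_2,n_3$ form a basis of $\Pi$. The $w$'s have the same Gram matrix as the $n$'s, so each $w$ lies in the span of $w_1,w_2,w_3$. Thus all special members lie in $W$. Moreover, the vectors $w_i-sn_i$ have Gram matrix $(1-s^2)\langle n_i,n_k\rangle$. So $\nu_1,\nu_2,\nu_3$ project to independent lines in $W/\Pi$, and $\dim W=6$.

\emph{Step 3: the remaining members.} Let $\nu\not\subset W$ be a member. The space $\nu\cap W$ contains nonzero vectors $v_i\in\nu_i$ for $i=1,2,3$, so it is a $2$-plane. It is not contained in $\Pi$, since $\nu$ is not special.

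If two of the $v_i$ were outside $\Pi$, then $\nu\cap W$ would inject into $W/\Pi$, and its image would contain three independent vectors. So two of the $v_i$ span the line $\nu\cap\Pi$. Hence, for some $k$,
\[
\nu\cap W=\operatorname{span}(e_k,v_k),\qquad v_k\in\nu_k\setminus\Pi .
\]
Let $\nu'\not\subset W$ be another member, with index $k'$. It suffices to show that the $7$-dimensional spaces $W+\nu$ and $W+\nu'$ coincide.

If $k\ne k'$, then $\nu\cap\nu'\cap W=0$. So the line $\nu\cap\nu'$ is not in $W$, and together with $W$ it spans both spaces.

If $k=k'$, apply Step 1 to all members containing $e_k$. They span a space $\R e_k\oplus H$. Each of them meets $\nu_k$, and $e_k\notin\nu_k$. So $H$ is spanned over $\mathbb C$ by projections to $e_k^\perp$ of vectors of $\nu_k$, and $\dim_{\mathbb C}H\le3$. The space $\R e_k\oplus H$ contains $v_k$ and the two planes $\nu_i$ with $i\ne k$, so it contains $W$. It also contains $\nu$ and $\nu'$, and its dimension is at most $7$.
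\end{proof}

\subsection{Conclusion of the proof}
The tangent cone of $T$ at $p$ is the sum of the tangent planes of the sheets, without cancellation. It is area-minimizing. Let $P_1,\dots,P_m$ be the distinct planes. Then $\dim\bigcap_iP_i=j$, so $m\ge2$. Each $P_i+P_k$ is area-minimizing. So is its cross-section orthogonal to $P_i\cap P_k$, by \cite[5.4.8]{HF}.

A sum of two crossing lines does not minimize length. Hence $\dim(P_i\cap P_k)\le d-2$ for $i\ne k$, which gives $c\ge2$ and $j\le d-2$.

If two of the planes are transverse, the corresponding sheets meet in a $(d-c)$-manifold of singular points through $p$, and we are done. This always happens when $c=2$.

It remains to consider $c=3$ with no transverse pair. Then every cross-section is a pair of $2$-planes spanning $\R^4$. Morgan \cite{FM} proved that such a pair minimizes area only if both oriented planes are complex lines for one orthogonal complex structure. Their orthogonal complements in $\R^4$ are then complex too, and the orthogonal projection between them is complex linear. So the oriented normal $3$-planes $P_i^\perp$ are pairwise compatible.

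Their span has dimension $d-j+3$. By Lemma \ref{linalg}, $d-j$ is even or at most $4$. Hence $c_0(d-j)=3$, and this case cannot occur when $c<c_0(d-j)$. \qed

\section{Proof of Theorems \ref{main}, \ref{exist} and \ref{simon}}\label{proofs}
\subsection{Proof of Theorem \ref{exist}}
Replace each $N$ by a relatively compact neighborhood of $K_N$ in $N$. The normal fields give embeddings of the manifolds $N\times\R^{n+c_0(n)}$ into $B$, with disjoint closures. Place the model of Lemma \ref{local} in each.

If $c>c_0(n)$, pull back the calibration and the metric by a tubular projection. Add to the metric a nonnegative tensor that is positive on the fibers and vanishes on vectors tangent to the base. This gives calibrated models in $B$.

Each $K_N$ has codimension at least $2$ in each sheet, so it disconnects no component of a sheet. Since $c\ge2$, we can join all the components by oriented necks along generic arcs. The result is a calibrated model that is a closed connected immersed manifold with connected regular set. Apply Lemma \ref{sum} to it.

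At $p\in K_N$, the tangent cone of $T$ is a multiple of a sum of distinct planes whose intersection is $T_pN$. So $p$ is singular and lies in the $(\dim N)$-th stratum. The remaining claims are immediate from Lemma \ref{sum}. \qed

\subsection{Proof of Theorem \ref{main}}
Assume (2). By Zhang \cite{YZa,YZj}, a connected embedded representative $\Si$ minimizes area in some metric, and it is calibrated there if $[\Si]$ is not torsion. We recall the argument.

Take a metric of the form $\pi^*\gamma+\vartheta$ on a tube around $\Si$, and confine all minimizers to the tube by Lemma \ref{confine}. A minimizer projects to $k\Si$, and $k\ne0$ because $[\Si]\ne0$. So $\Si$ minimizes area. If $[\Si]$ is not torsion, some closed form on $M$ has the same integral over $\Si$ as $\pi^*\vol_\gamma$. After adding an exact form, it equals $\pi^*\vol_\gamma$ near $\Si$. It is then a calibration for large $\Lambda$.

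Now apply Theorem \ref{exist} with $T_0=\Si$ and with $N$ a coordinate $j$-plane in $B$. This gives (1) and the last claim.

Conversely, assume (1) and take $K$ to be a point. Theorem \ref{obstr} gives $c\ge2$. If $c<c_0(d-j)$, then either $c=2$ and $d\ge3$, or $c=3$ and $d\ge5$. In both cases Theorem \ref{obstr} gives a singular submanifold of positive dimension, a contradiction. \qed

\subsection{Proof of Theorem \ref{simon}}
Put $p=d-j-3\ge4$, and let $C\subset\R^p\times\R^4$ be the Lawson cone, which is area-minimizing. By \cite[Theorem 3.7]{LS} and \cite[Theorem 1]{ZLs}, there is a hypersurface
\[
\{(x,\xi,y)\in\R^p\times\R^4\times\R^j:|\xi|=u(x,y)\}
\]
that minimizes area in a smooth metric on $\R^{d+1}$ and has singular set $\{0\}\times K$. The function $u$ is smooth and positive away from $\{0\}\times K$. The hypersurface coincides with $C\times\R^j$ where $|x|$ exceeds a constant times $\operatorname{dist}(y,K)^2$. So its tangent cone at each singular point is $C\times\R^j$. For $j=0$ we use $C$ itself.

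All integer multiples of this hypersurface minimize area. Indeed, a competitor for its $k$-fold multiple, $k>0$, is the boundary of an integer-valued function. The superlevel sets of that function at the heights $1,\dots,k$ are competitors for the region $\{|\xi|<u\}$, and the coarea formula gives the claim.

Let $\theta(x,y)$ be a smooth function that equals $1$ near $\{0\}\times K$, is positive in a large ball and negative outside it, and has nonzero gradient on the boundary sphere. Then $\{|\xi|^2=\theta u^2\}$ is a model in $\R^{d+1}$ with connected regular set. It remains a model in $\R^{d+1}\times\R^{c-1}\cong B$ with the product metric, since the projection does not increase mass. Lemma \ref{sum} finishes the proof. \qed

\end{document}
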